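\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\dF}{\mathcal F^{\Delta}_D}
\newcommand{\eF}{\mathcal F^{e}_D}
\newcommand{\Am}{\mathcal A_m}

\title{Partition of Sparse Graphs into a Degenerate Graph\\ and a Graph with Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How sparse must a graph be for its vertex set to split into a $(t-1)$-degenerate part and a part with prescribed structure? The degenerate part can be split further into $t$ independent sets or, for even $t$, into $t/2$ forests. Exact answers were known for $t\leq 2$; we treat all $t$.

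For $D\geq 2$, maximum average degree at most $t+2-\frac{2}{(t+1)(D+1)}$ allows the second part to be a forest of maximum degree at most $D$. This is exact, even for colorings with $t$ proper colors and one color of defect $D$. For multigraphs and even $D$, we find the exact bound for a partition into $k$ forests and a forest with at most $D$ edges in each component. Finally, for every non-integer $b>1$, the threshold for the second part to have maximum average degree less than $b$ is $t+\lceil b\rceil-\Theta_b(1/t)$, whereas the previous lower bound was $t+b$.
\end{abstract}

\section{Introduction}

\subsection{History and results}

Multigraphs have no loops, a \emph{graph} is simple, and degrees count parallel edges. The \emph{multiplicity} of a multigraph is the largest number of edges joining two vertices. For disjoint vertex sets $X$ and $Y$, let $e(X)$ be the number of edges inside $X$ and $e(X,Y)$ the number between $X$ and $Y$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(X)/|X|$ over nonempty $X\subseteq V(G)$. Following~\cite{CKY}, $G$ is \emph{$(a,b)$-sparse} if $e(X)\leq a|X|+b$ whenever $|X|\geq 2$.

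A multigraph is \emph{$(t-1)$-degenerate} if its vertices can be ordered so that each has fewer than $t$ edges to earlier vertices. Coloring greedily in this order splits it into $i$ independent sets and $k$ induced forests, for any $i,k\geq 0$ with $i+2k=t$. For a class $\mathcal C$, a \emph{$(\mathcal C,t)$-coloring} of $G$ is a partition $(M,F)$ of $V(G)$ such that $G[M]\in\mathcal C$ and $G[F]$ is $(t-1)$-degenerate. We consider three classes:
\begin{itemize}
\item $\dF$, the forests of maximum degree at most $D$;
\item $\eF$, the forests with at most $D$ edges in each component;
\item $\Am$, the graphs of maximum average degree at most $m$.
\end{itemize}

When $t=1$, the set $F$ is independent. Borodin and Kostochka~\cite{BK} proved that for $D\geq2$, every graph with $\mad\leq 3-\frac1{D+1}$ splits into an independent set and a graph of maximum degree at most $D$, and that this is sharp. Chen, Yu, and Wang~\cite{CYW} showed that the second part can be a forest. Cranston and Yancey~\cite{CY} found the sharp bound for $(\eF,1)$-colorings.

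When $t=2$, the set $F$ induces a forest. Choi, Kostochka, and Yancey~\cite{CKY} obtained exact bounds for $(\dF,2)$- and $(\eF,2)$-colorings of multigraphs, and for $(\dF,2)$-colorings of graphs with $D\geq 2$.

For more colors, Dorbec, Kaiser, Montassier, and Raspaud~\cite{DKMR} studied partitions into several independent sets and several graphs of maximum degree at most $D$. Their lower and upper bounds on $\mad$ have the same limit as $D\to\infty$, but do not coincide. Our first result closes the gap when there is one part of the second kind.

\begin{theorem}\label{thm:A}
Let $t,\mu\geq 1$ and $D\geq 2$ be integers, let $h=\frac t\mu+1$, and let $b<\frac1{D+1}$. Every $\paren{\frac{t+2}2-\frac1{h(D+1)},\,b}$-sparse multigraph of multiplicity at most $\mu$ has an $(\dF,t)$-coloring.
\end{theorem}

Both parameters are exact whenever $\mu$ divides $t$. In particular, every graph $G$ with
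\[
\mad(G)\leq t+2-\frac{2}{(t+1)(D+1)}
\]
splits into $t$ independent sets and a forest of maximum degree at most $D$. The bound cannot be raised even if the last part is allowed to contain cycles.

Our second result bounds the components.

\begin{theorem}\label{thm:B}
Let $t\geq 1$, let $D\geq 2$ be even, let $h=\frac t2+1$, and let $b<\frac h{hD+1}$. Every $\paren{\frac{t+2}2-\frac1{hD+1},\,b}$-sparse multigraph of multiplicity at most $2$ has an $(\eF,t)$-coloring.
\end{theorem}

Both parameters are exact for even $t$. In a partition into forests, the ends of a double edge lie in different parts, so multiplicities above $2$ play no role. Hence Theorems~\ref{thm:A} and~\ref{thm:B} with $t=2k$ and $\mu=2$ give exact bounds for partitions of arbitrary multigraphs into $k$ forests and a restricted forest. The case $k=1$ is in~\cite{CKY}.

The third result allows $G[M]$ to have any prescribed density.

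\begin{theorem}\label{thm:C}
Let $t,m\geq 1$ be integers. Every graph $G$ with $\mad(G)\leq t+m+1-\frac{m+2}{t+2}$ has an $(\Am,t)$-coloring.
\end{theorem}

Nadara and Smulewicz~\cite{NS} proved that if $\mad(G)\geq t$, then deleting a suitable $(t-1)$-degenerate set lowers $\mad(G)$ by at least $t$. This yields an $(\Am,t)$-coloring when $\mad(G)\leq t+m$. Theorem~\ref{thm:C} is stronger whenever $t>m$. Its term $\frac{m+2}{t+2}$ cannot be replaced by $\frac m{t+m+1}$, so this term is asymptotically optimal when $m\to\infty$ and $t/m\to\infty$.

Theorems~\ref{thm:B} and~\ref{thm:C} apply to a problem of Hendrey, Norin, and Wood (see~\cite{CY}), which we state for any number of parts. Let $g(a_1,\ldots,a_r)$ be the supremum of all $x$ such that every graph with $\mad<x$ has a vertex partition whose $i$th part has $\mad<a_i$ for each $i$. Define $g^*$ in the same way for multigraphs. Here $a_i=1$ asks for an independent set and $a_i=2$ for a forest. Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP} recently proved that $g(a_1,\ldots,a_r)\geq a_1+\cdots+a_r$. Complete graphs show that equality holds for integers. For a non-integer entry accompanied by many independent sets or forests, it is the ceiling of that entry that matters.

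\begin{cor}\label{cor:HNW}
(i) Let $a_1,\ldots,a_r\in\{1,2\}$ have sum $t\geq1$, and let $b>1$ be a non-integer. With $m=\lfloor b\rfloor$ and $j=\left\lceil \frac1{m+1-b}\right\rceil$,
\[
t+\lceil b\rceil-\frac{m+2}{t+2}\;\leq\; g(a_1,\ldots,a_r,b)\;\leq\; t+\lceil b\rceil-\frac{m}{j(t+m)+1}.
\]

(ii) If $k\geq1$, $D\geq 2$ is even, and $\frac{2D}{D+1}<b\leq\frac{2D+2}{D+2}$, then
\[
g^*(\underbrace{2,\ldots,2}_{k},b)=2k+2-\frac{2}{(k+1)D+1}.
\]
\end{cor}

The lower bounds follow from Theorems~\ref{thm:C} and~\ref{thm:B}. For (ii), note that in this range of $b$ the multigraphs with $\mad<b$ are precisely those in $\eF$. The upper bounds come from Section~\ref{sec:constructions}. These results concern the many-part problem; they give no new value of the two-part function $g(a,b)$.

\subsection{Proof ideas and structure of the paper}

We prove the three theorems together and refer to them as types (A), (B), and (C). In every type, put
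\[
h=\frac t\mu+1,\qquad u=h\eta,\qquad \pi=\frac\eta\mu,
\]
with the remaining parameters as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
\text{type}&\mathcal C&\mu&s&\eta&\gamma\\ \hline
\text{(A)}&\dF,\ D\geq2&\text{any}&D+1&\frac1{h(D+1)}&\frac t2+1-\eta\\
\text{(B)}&\eF,\ D\geq 2\text{ even}&2&D+1&\frac1{hD+1}&\frac t2+1-\eta\\
\text{(C)}&\Am&1&m+1&\frac1{2t+4}&\frac t2+su-\eta
\end{array}
\]
A multigraph is \emph{critical} if it has no $(\mathcal C,t)$-coloring but all its proper induced subgraphs do. Theorems~\ref{thm:A}--\ref{thm:C} are consequences of the following statement.

\begin{theorem}\label{thm:critical}
In each type, every critical multigraph $G$ of multiplicity at most $\mu$ satisfies $|E(G)|\geq\gamma|V(G)|+u$.
\end{theorem}

We use the potential method~\cite{BK,KY}, with vertex capacities as in~\cite{CKY}. Also as in~\cite{CKY}, we delete a vertex $v$ of small degree and reserve room for it at its neighbors.

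The difference lies in the gap lemma. In~\cite{CKY}, a precolored forest is contracted to one vertex, which does not work for a degenerate graph. Instead we give each vertex its own degeneracy bound, in the spirit of Borodin, Kostochka, and Toft~\cite{BKT}. An edge to a precolored vertex of $F$ lowers this bound by one, at a cost in potential only slightly above half the cost of the edge. The resulting gap grows with the number of edges from the precolored set to $v$, and so it pays for the reservations however large $t$ is.

Section~\ref{sec:constructions} contains the sharpness examples. Section~\ref{sec:premise} sets up the induction, Section~\ref{sec:gap} proves the gap lemma, and Section~\ref{sec:reducible} applies it to vertices of small degree. Sections~\ref{sec:AC} and~\ref{sec:B} finish the proof.

\section{Constructions}\label{sec:constructions}

\noindent{\bf Sharpness examples for Theorems~\ref{thm:A} and~\ref{thm:B}}

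\smallskip
Assume that $\mu$ divides $t$. Let $Q$ be the complete graph $K_h$ with every edge of multiplicity $\mu$, so that $Q$ is $t$-regular. A \emph{gadget} with \emph{root} $v$ is a new copy of $Q$ in which each vertex is joined to $v$ by one edge. For $t=2$ these are the fundamental gadgets of~\cite{CKY}.

A \emph{block} consists of a \emph{core} with a distinguished vertex $x$, together with gadgets rooted in the core.
\begin{itemize}
\item In type (A), the core is $Q$. The vertex $x$ has $D$ gadgets, and every other core vertex has $D+1$.
\item In type (B), the core is the simple graph $K_{t+2}$. The vertex $x$ has $\frac D2-1$ gadgets, and every other core vertex has $\frac D2$.
\end{itemize}
Take $n$ blocks, with distinguished vertices $x_1,\ldots,x_n$. For each $i\geq 2$, choose one gadget of block $i$ and redirect all but one of its $h$ root edges to $x_{i-1}$. Finally, add one \emph{extra gadget} with root $x_n$. Call the result $H_n$.

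We show that $H_n$ has no partition $(M,F)$ in which $F$ contains neither $Q$ nor $K_{t+1}$, and $H_n[M]$ has maximum degree at most $D$ (type (A)) or lies in $\eF$ (type (B)). The condition on $F$ holds whenever $F$ is $(t-1)$-degenerate. It also holds if $\mu=1$ and $F$ splits into $i$ independent sets and $k$ forests with $i+2k=t$, or if $\mu=2$ and $F$ splits into $t/2$ forests.

Suppose that such a partition exists, and that each gadget of block $i$ contains a neighbor of its root in $M$. The latter is true for $i=1$. In type (A), the core meets $M$, and it can do so only in $x_i$. Thus $x_i\in M$ has $D$ neighbors in $M$ within its block. In type (B), at least two core vertices are in $M$, and one of them must be $x_i$. Thus $x_i$ lies in a component with $D$ edges within its block. In both types, the neighbors of $x_i$ outside block $i$ are in $F$. For $i<n$, this forces into $M$ the one vertex of the redirected gadget of block $i+1$ that is still adjacent to its root, so the argument continues. For $i=n$, it puts the extra gadget in $F$, a contradiction.

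Now let $\rho(X)=\gamma|X|-e(X)$. We claim that $\rho(V(H_n))=-u$ and that $\rho(X)\geq0$ for every other $X$. Assign to each gadget all edges incident with it. A gadget with $j$ vertices in $X$ contributes at least
\[
j\paren{\gamma-1-\frac{\mu(j-1)}2}=j\paren{\frac{\mu(h-j)}2-\eta}.
\]
So it contributes $-u$ if $X$ contains the gadget and all its neighbors, and at least $0$ otherwise. Consequently, a block with $j$ core vertices in $X$ contributes at least
\[
j\paren{\frac{\mu(h-j)}2-\eta}\ \text{ in type (A)},\qquad \frac{j(t+2-j-\eta)}2\ \text{ in type (B)},
\]
plus a further $u$ if its distinguished vertex is in $X$. The displayed quantities are nonnegative for a proper subset of the core and equal $-u$ for the whole core.

Thus every block contributes at least $0$. If $x_i\in X$, then block $i$ contributes at least $u$ unless $X$ contains the whole block and, when $i\geq2$, also $x_{i-1}$; in that case it contributes $0$. If $\rho(X)<0$, then $X$ contains the extra gadget and $x_n$, and every block contributes less than $u$. Working down from $i=n$ gives $X=V(H_n)$, and the claim follows.

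Hence $H_n$ is $(\gamma,u)$-sparse and $\mad(H_n)\to2\gamma$. By Theorem~\ref{thm:critical}, $H_n$ is also critical, so that theorem is attained infinitely often in types (A) and (B) when $\mu$ divides $t$.

\bigskip
\noindent{\bf Examples for Theorem~\ref{thm:C}}

\smallskip
Let $j\geq1$. Start with $K_{t+2}$, whose vertices we call roots. At each root attach $j$ copies of $K_{t+m+1}$, each meeting the rest of the graph only in that root. The resulting graph $J$ has average degree
\[
\bar d=t+m+1-\frac m{j(t+m)+1}.
\]
Divide each edge between its ends as follows. On an edge to a root, a non-root takes the share $\frac12+\frac12(\bar d-t-m)\leq1$. All other edges are halved. Each non-root receives $\bar d/2$ in total, and by symmetry so does each root. Hence $\mad(J)=\bar d$.

Suppose that $(M,F)$ is a partition of $V(J)$ with no $K_{t+1}$ in $F$. Then $M$ contains two roots, and each of them lies in a $K_{m+1}$ of $J[M]$ within each of its $j$ attached cliques. This gives a subgraph of $J[M]$ with $2(jm+1)$ vertices and $jm(m+1)+1$ edges. Its average degree is
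\[
m+1-\frac m{jm+1}>m+1-\frac1j.
\]
Taking $j=1$ shows the limitation on Theorem~\ref{thm:C} stated in the introduction. Taking $j=\lceil 1/(m+1-b)\rceil$ gives the upper bound in Corollary~\ref{cor:HNW}(i).

\section{Premise}\label{sec:premise}

Fix a type. An \emph{instance} is a multigraph $G$ of multiplicity at most $\mu$ in which every vertex $v$ has a \emph{degeneracy bound} $f(v)\in\{0,\ldots,t\}$ and a \emph{capacity} $c(v)\in\{0,\ldots,s\}$. The \emph{weight} of $v$ is $w(v)=s+1-c(v)$.

\begin{defn}
A \emph{coloring} of an instance is a partition $(M,F)$ of its vertex set such that $F$ has an ordering in which each $v\in F$ has fewer than $f(v)$ edges to earlier vertices of $F$, and $M$ satisfies the condition for the type:
\begin{enumerate}[(A)]
\item $G[M]$ is a forest in which each $v$ has degree at most $c(v)-1$;
\item $G[M]$ is a forest in which each component has total weight at most $s$;
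\item $2e(X)\leq\sum_{v\in X}(c(v)-1)$ for every $X\subseteq M$.
\end{enumerate}
\end{defn}

For $f\equiv t$ and $c\equiv s$, this is a $(\mathcal C,t)$-coloring. A vertex with $f(v)=0$ is never in $F$, and a vertex with $c(v)=0$ is never in $M$. To \emph{lower} $f(v)$ or $c(v)$ by $r$ means to subtract $r$ and replace a negative result by $0$. Thus, if a vertex ends up in $M$ after its capacity was lowered by $r$, then the full amount $r$ was subtracted. The same holds for $F$ and $f$.

\begin{defn}
Let $\psi(v)=\min\{1,(w(v)-1)u\}$ in types (A) and (B), and $\psi(v)=(w(v)-1)u$ in type (C). The \emph{potential} of a vertex and of a vertex set are
\[
\rho(v)=\gamma-(t-f(v))\paren{\tfrac12+\pi}-\psi(v),\qquad \rho(X)=\sum_{v\in X}\rho(v)-e(X).
\]
\end{defn}

\begin{fact}\label{fact}
The following hold.
\begin{enumerate}[(i)]
\item Lowering $f(v)$ by $r$ decreases $\rho(v)$ by at most $r(\frac12+\pi)$. Lowering $c(v)$ by $r$ decreases it by at most $ru$.
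\item In types (A) and (B), $\psi(v)=1$ when $c(v)=0$.
\item In type (A), $u\leq\frac12-\pi$. In type (B), $\frac D2u=\frac12-\pi$. In type (C), $u=\frac12-\pi$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is immediate, and (ii) holds because $su\geq1$. In type (A), $u\leq\frac13$ and $\pi=\frac1{(t+\mu)(D+1)}\leq\frac16$. The two identities in (iii) follow by substitution.
\end{proof}

An instance is \emph{critical} if it has no coloring but all its proper induced subinstances do. The next statement contains Theorem~\ref{thm:critical}.

\begin{theorem}\label{thm:potential}
Every critical instance $G$ satisfies $\rho(V(G))\leq-u$.
\end{theorem}

From now on, $G$ is a counterexample with the fewest vertices, and $V=V(G)$. Every uncolorable instance has a critical induced subinstance, so
\begin{equation}\label{eq:ind}
\begin{gathered}
\text{every uncolorable instance with fewer than $|V|$ vertices}\\
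\text{has a nonempty vertex set of potential at most $-u$.}
\end{gathered}
\end{equation}
The \emph{charge} of a vertex $v$ is $ch(v)=\rho(v)-d(v)/2$. The charges sum to $\rho(V)$, so it suffices to show that their sum is at most $-u$.

\section{Gap Lemma}\label{sec:gap}

Let $S$ be a nonempty proper subset of $V$, and let $v\in V-S$. A \emph{precoloring} of $S$ for $v$ is a coloring $(M,F)$ of $G[S]$ together with a set $R\subseteq S$ of \emph{reserved} neighbors of $v$. In types (A) and (B) we require $R=\emptyset$. In type (C) we require that $(M,F)$ remain a coloring when the capacity of each vertex of $R$ is lowered by $1$. The \emph{discount} of an edge $xv$ with $x\in S$ is
\[
\sigma(xv)=\begin{cases}
\frac12-\pi&\text{if $x\in F$,}\\
\psi(v)&\text{if $x\in M$, in types (A) and (B),}\\
1-u&\text{if $x\in M\cap R$, in type (C),}\\
0&\text{if $x\in M-R$, in type (C).}
\end{cases}
\]
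Discounts are nonnegative. For $B\subseteq S$, let $\sigma(B)$ be the total discount of the edges between $B$ and $v$.

\begin{lemma}\label{lem:precolor}
For every precoloring of $S$ for $v$, there is a nonempty $W\subseteq V-S$ such that $\rho(S\cup W)\leq\rho(S)-u$. Moreover, if $v\in W$, then $\rho(S\cup W)\leq\rho(S)-u-\sigma(S)$.
\end{lemma}

\begin{proof}
Form an instance $G^*$ from $G-S$. For each $y\in V-S$, having $i$ edges to $F$ and $j$ edges to $M$, make these changes:
\begin{itemize}
\item lower $f(y)$ by $i$;
\item in types (A) and (B), set $c(y)=0$ if $j\geq1$;
\item in type (C), lower $c(y)$ by $2j$ if $y\neq v$, and by $2j-|M\cap R|$ if $y=v$.
\end{itemize}

Suppose that $G^*$ has a coloring $(M^*,F^*)$. Listing $F$ before $F^*$ gives a valid ordering of $F\cup F^*$. In types (A) and (B), no edge joins $M$ to $M^*$. In type (C), each edge from $M$ to $M^*$ adds $2$ to the left side of condition (C) for the sets containing both its ends. Two units of capacity were set aside for this edge: one at each end if it joins $M\cap R$ to $v$, and both at its end in $M^*$ otherwise. So $(M\cup M^*,F\cup F^*)$ is a coloring of $G$, a contradiction.

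By~\eqref{eq:ind}, some nonempty $W\subseteq V-S$ has $\rho^*(W)\leq-u$, where $\rho^*$ is the potential in $G^*$. Now
\[
\rho(S\cup W)=\rho(S)+\rho^*(W)-\sum_{y\in W}\Big(e(\{y\},S)-\big(\rho(y)-\rho^*(y)\big)\Big).
\]
Each edge from $y$ to $F$ accounts for at most $\frac12+\pi$ of the loss $\rho(y)-\rho^*(y)$. In types (A) and (B), the $j\geq1$ edges from $y$ to $M$ together account for $1-\psi(y)\leq j(1-\psi(y))$. In type (C), an edge to $M$ accounts for at most $2u\leq1$, and for at most $u$ if it joins $v$ to $R$. Hence every term of the sum is nonnegative, and the term for $y=v$ is at least $\sigma(S)$.
\end{proof}

Every proper subset of $V$ has a coloring. So, by Lemma~\ref{lem:precolor} with $R=\emptyset$, no proper subset has minimum potential among the nonempty sets. Therefore
\begin{equation}\label{eq:all}
\rho(X)\geq\rho(V)>-u\qquad\text{for every nonempty $X\subseteq V$.}
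\end{equation}

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $v\in V$, and fix a precoloring of $V-v$ for $v$. Then $\rho(B)>\sigma(B)$ for every nonempty $B\subseteq V-v$.
\end{lemma}

\begin{proof}
Choose $S$ of minimum potential subject to $B\subseteq S\subseteq V-v$. Restrict the precoloring to $S$, and take $W$ from Lemma~\ref{lem:precolor}. Since $\rho(S\cup W)<\rho(S)$, the choice of $S$ forces $v\in W$. By~\eqref{eq:all},
\[
-u<\rho(S\cup W)\leq\rho(S)-u-\sigma(S)\leq\rho(B)-u-\sigma(B).\qedhere
\]
\end{proof}

\section{Reducible Configurations}\label{sec:reducible}

We repeatedly use the following observation. Given a coloring $(M,F)$ of $G-v$, if $v$ has fewer than $f(v)$ edges to $F$, then $v$ can be placed at the end of $F$.

\begin{lemma}\label{lem:low}
In types (A) and (B), every vertex $v$ has $d(v)\geq f(v)$, and $c(v)=0$ if equality holds.
\end{lemma}

\begin{proof}
Take a coloring $(M,F)$ of $G-v$. It does not extend, so $v$ has at least $f(v)$ edges to $F$. If $d(v)=f(v)$, then $v$ has no neighbor in $M$. Since $v$ cannot be added to $M$, we have $c(v)=0$.
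\end{proof}

\begin{lemma}\label{lem:next}
Suppose that $d(v)=f(v)+1$. In type (A), $c(v)\leq1$. In type (B), $w(v)\geq\frac D2+1$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $r=1$ in type (A) and $r=w(v)\leq\frac D2$ in type (B). By Fact~\ref{fact}(iii) and the definition of $\psi$,
\begin{equation}\label{eq:r}
ru\leq\tfrac12-\pi\qquad\text{and}\qquad\psi(v)\geq ru-u.
\end{equation}
Obtain $G'$ from $G-v$ by lowering the capacity of each neighbor of $v$ by $r$.

Any coloring $(M,F)$ of $G'$ would extend to $G$. Indeed, if $v$ has at least two edges to $M$, then it has fewer than $f(v)$ edges to $F$. Otherwise we add $v$ to $M$, which creates no cycle. In type (A), this is allowed because $c(v)\geq2$ and a neighbor of $v$ in $M$ has a spare unit of capacity. In type (B), either $v$ is isolated in $M$, or the component that it joins has weight at most $s-w(v)$ in $G$.

So $G'$ has no coloring. By~\eqref{eq:ind} and Fact~\ref{fact}(i), there is a nonempty $B\subseteq V-v$ with
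\[
\rho(B)\leq jru-u,
\]
where $j$ is the number of neighbors of $v$ in $B$.

Now take any coloring $(M,F)$ of $G-v$. It does not extend, so at most one edge joins $v$ to $M$. By~\eqref{eq:r}, such an edge has discount at least $ru-u$, and every other edge at $v$ has discount at least $ru$. Hence $\sigma(B)\geq jru-u\geq\rho(B)$, contradicting Lemma~\ref{lem:gap}.
\end{proof}

In type (C), the vertex $v$ may have many neighbors in $M$, so we make the reservations one at a time.

\begin{lemma}\label{lem:C}
In type (C), every vertex $v$ has $d(v)\geq f(v)+c(v)$.
\end{lemma}

\begin{proof}
Suppose that $v$ has neighbors $x_1,\ldots,x_d$, where $d<f(v)+c(v)$. For $0\leq i\leq d$, obtain $G_i$ from $G-v$ by lowering the capacities of $x_1,\ldots,x_i$ by $1$. By criticality, $G_0$ has a coloring.

Any coloring $(M,F)$ of $G_d$ would extend to $G$. If $v$ has fewer than $f(v)$ neighbors in $F$, add it to $F$. Otherwise it has at most $c(v)-1$ neighbors in $M$, and we add it to $M$. Each edge from $v$ to $M$ is then covered in condition (C) by one unit of capacity at each end.

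So for some $i\geq1$, the instance $G_{i-1}$ has a coloring and $G_i$ does not. By~\eqref{eq:ind} and Fact~\ref{fact}(i), there is a nonempty $B\subseteq V-v$ with
\[
\rho(B)\leq ju-u,\qquad\text{where } j=|B\cap\{x_1,\ldots,x_i\}|.
\]
A coloring of $G_{i-1}$, together with $R=\{x_1,\ldots,x_{i-1}\}$, is a precoloring of $V-v$ for $v$. Every edge from $v$ to $R$ has discount $\frac12-\pi=u$ or $1-u\geq u$. Hence $\sigma(B)\geq(j-1)u\geq\rho(B)$, contradicting Lemma~\ref{lem:gap}.
\end{proof}

\section{$(\dF,t)$- and $(\Am,t)$-colorings}\label{sec:AC}

Write $\delta(v)=t-f(v)$. In types (A) and (B),
\begin{equation}\label{eq:charge}
ch(v)=-\eta-\delta(v)\pi+\paren{1-\psi(v)-\frac{d(v)-f(v)}2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:potential} in types (A) and (C)]
We first show that every vertex satisfies
\begin{equation}\label{eq:neg}
ch(v)\leq-\eta-\delta(v)\pi.
\end{equation}
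In type (A), we need the last term of~\eqref{eq:charge} to be nonpositive. If $d(v)=f(v)$, then $\psi(v)=1$ by Lemma~\ref{lem:low}. If $d(v)=f(v)+1$, then $\psi(v)\geq\frac D{D+1}>\frac12$ by Lemma~\ref{lem:next}. If $d(v)\geq f(v)+2$, there is nothing to check.

In type (C), we have $\rho(v)=\frac{f(v)}2+c(v)u-\eta-\delta(v)\pi$ with $u<\frac12$. So~\eqref{eq:neg} follows from Lemma~\ref{lem:C}.

Fix any vertex $v$. Since $d(v)\geq f(v)$ and the multiplicity is at most $\mu$, we have $|V|\geq f(v)/\mu+1$. Summing~\eqref{eq:neg} gives
\[
\rho(V)\leq-\eta|V|-\delta(v)\pi\leq-\eta\paren{\frac{f(v)}\mu+1+\frac{t-f(v)}\mu}=-u,
\]
contradicting the choice of $G$.
\end{proof}

\section{$(\eF,t)$-colorings}\label{sec:B}

In type (B) we have $\eta=2\pi$ and $u=(t+2)\pi$. Some vertices may fail~\eqref{eq:neg}, so we need a closer count.

\begin{proof}[Proof of Theorem~\ref{thm:potential} in type (B)]
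Let $\omega(v)=-ch(v)/\pi$. It suffices to prove that $\sum_{v\in V}\omega(v)\geq t+2$.

Call $v$ \emph{special} if $d(v)=f(v)+1$ and $c(v)\geq1$. By Lemma~\ref{lem:next}, a special vertex has $\psi(v)\geq\frac D2u=\frac12-\pi$. Using~\eqref{eq:charge}, Lemma~\ref{lem:low}, and $\pi\leq\frac12$, we obtain
\begin{equation}\label{eq:omega}
\omega(v)\geq\delta(v)+\begin{cases}1&\text{if $v$ is special,}\\ \max\{2,\,d(v)-f(v)\}&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\omega(v)\geq d(v)-f(v)$ for every $v$.

If no vertex is special, then for any $v$ we have $\sum\omega\geq2|V|+\delta(v)\geq f(v)+2+\delta(v)=t+2$.

So let $v$ be special. The partition $(\{v\},V-v)$ is not a coloring, so $V-v$ has no valid ordering. Hence there is a nonempty $C\subseteq V-v$ in which every vertex $x$ has at least $f(x)$ edges to other vertices of $C$. Suppose that $V-C$ consists of $a\geq1$ special vertices and $b$ other vertices, and put $z=t+3-2a-2b$.

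\medskip
{\bf Case 1:} $z\geq1$. Each special $x\in V-C$ has at least $f(x)+1-2(a+b-1)=z-\delta(x)$ edges to $C$. Also,
\[
\sum_{y\in C}\omega(y)\geq\sum_{y\in C}\big(d(y)-f(y)\big)\geq e(C,V-C).
\]
Adding the bounds~\eqref{eq:omega} for the vertices of $V-C$ gives
\[
\sum\omega\geq a+2b+az\geq a+2b+z+(a-1)=t+2.
\]

\medskip
{\bf Case 2:} $z\leq0$. Now $|V-C|\geq\frac{t+3}2$. For any $x\in C$ we have $|C|\geq\frac{f(x)}2+1$. Therefore
\[
\sum\omega\geq|V-C|+|C|+\delta(x)\geq\frac{t+3}2+\frac t2+1>t+2.\qedhere
\]
\end{proof}

\section{Concluding remarks}

1. Theorem~\ref{thm:B} leaves the exact bound open for odd $D$ when $t\geq3$. For odd $D\geq3$ and even $t$, it lies between the bound of Theorem~\ref{thm:B} for $D-1$ and that of Theorem~\ref{thm:A} with $\mu=2$. The exact bound for $D=1$ and $t\geq3$ is also open. For graphs, the case $m=1$ of Theorem~\ref{thm:C} and Section~\ref{sec:constructions} place the threshold on $\mad$ between $t+2-\frac3{t+2}$ and $t+2-\frac1{t+2}$.

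2. The gain in Theorem~\ref{thm:C} comes from $t$ being large. For $t\leq m$, is the threshold for $(\Am,t)$-colorings always strictly greater than $t+m$? The cases $t=1,2$ belong to the original two-part problem of Hendrey, Norin, and Wood.

\end{document}
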